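\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Res}{\mathcal{R}_{\varepsilon}}
\newcommand{\av}[1]{\left\| #1 \right\|}

\title{An elementary proof of the semiclassical expansion for generalized KdV equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Masoero and Raimondo proved that, until the Hopf equation breaks down, the KdV solution with a given datum in $H^s$: i) depends continuously in $H^s$ on the dispersion parameter, zero dispersion included, ii) is differentiable in this parameter, each differentiation costing three space derivatives. We give an elementary proof, which covers any smooth nonlinearity and higher order dispersion at the same time. The solution is the limit of a sequence of solutions of ordinary differential equations, and two energy estimates of integer order show that this sequence converges together with its derivatives in the parameters.
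\end{abstract}

\section*{Introduction}

This note concerns the Cauchy problem on the real line
\begin{equation}\tag{G}\label{G}
u_t=a(u)\,u_x+\sum_{i=1}^n\e_i\,\partial_x^{2i+1}u,\qquad u|_{t=0}=\varphi\in H^s,
\end{equation}
where $a$ is smooth, $s\geq 2n+1$ is real, and $\varphi$ does not depend on $\e\in\R^n$. The KdV equation is the case $n=1$, $a(u)=u$. At $\e=0$ one is left with the conservation law
\begin{equation}\tag{H}\label{H}
u_t=a(u)\,u_x,\qquad u|_{t=0}=\varphi,
\end{equation}
whose solution stays in $H^s$ up to the time $t_c$ of gradient catastrophe. The question is how regular $u$ is as a function of $\e$, in particular at $\e=0$, on an interval $[0,T]$ with $T<t_c$.

For KdV, the limit $\e\to0$ was analysed by Lax and Levermore \cite{LL} through inverse scattering. The answer for Sobolev data is due to Masoero and Raimondo \cite{MR}. Their proof rests on Kato's existence and perturbation theorems for linear and quasilinear evolution equations \cite{Ka73,Ka75}, and so on semigroup theory and on commutator and composition estimates of fractional order. Each derivative in $\e$ is then constructed in turn, as a limit of difference quotients which solve linear equations. Kato's theory is also the tool in a later treatment of the limit for fractional KdV \cite{DS}.

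A second approach to continuity is the method of Bona and Smith \cite{BS}. A footnote in \cite{MR} mentions it as a possible alternative, and Molinet and Wang \cite{MW} note that it applies to the limit from the Kawahara equation to KdV. It has developed into a general principle: a Lipschitz bound in a weak norm and a tame bound in a strong norm give continuity in the norms in between. See Bona and Scott \cite{BSc}, Ifrim and Tataru \cite{IT}, and Alazard, Burq, Ifrim, Tataru and Zuily \cite{ABITZ}.

Our point is that the same two bounds give all the derivatives in $\e$ as well, once these are counted correctly. If $a=0$, then $\partial_{\e_i}u=t\,\partial_x^{2i+1}u$, so we give $\partial_{\e_i}$ the \emph{weight} $2i+1$. We write $u$ as a series of smooth functions, of which the $j$-th varies on the scale $2^{-j}$ in $x$ and $2^{-j(2i+1)}$ in $\e_i$, and we differentiate the series term by term. The results are as follows.
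\begin{itemize}
\item Problem \eqref{G} has a solution on a time interval independent of $\e\in\R^n$.
\item For any $T$, the set of $\e$ for which the solution exists on $[0,T]$ is open. For KdV and $T<t_c$ it is the whole of $\R$.
\item On this set, a derivative of $u$ in $\e$ of weight $K$, with $0\leq K<s$, exists and is continuous with values in $C([0,T],H^{s-K})$. If $s-K\geq 2n+1$, the same holds in $C^1([0,T],H^{s-K-2n-1})$.
\end{itemize}
These statements contain Theorems 6--9 of \cite{MR}, the last of which has only a sketch of proof there. They also enlarge the range $K\leq s-2n-1$ of \cite{MR} to $K<s$. The example $a=0$ shows that the loss of $K$ derivatives cannot be reduced.

The proof needs the theory of ordinary differential equations in Hilbert space, the Leibniz and Taylor formulas, and Gronwall's inequality. It uses no semigroups, fractional commutators or difference quotients, and no linearized equation has to be solved. We quote one theorem on partial differential equations, the global existence of KdV solutions for a fixed $\e\neq0$. As in \cite{MR}, it ensures that $u(\e)$ is defined on $[0,T]$ for every $\e$; it plays no part near $\e=0$.

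The ingredients are classical. Smoothing the datum on a coarser scale than the equation is an idea of \cite{BS}, and the dyadic summation follows \cite{IT,ABITZ}. The treatment of products goes back to Moser \cite{Mo}, and deducing differentiability from a rate of approximation goes back to Bernstein. The step we have not seen in this setting is the interpolation in $\e$, on boxes adapted to the weights, which takes the place of the linear theory.

Section \ref{sec:interp} recalls two interpolation inequalities, and Section \ref{sec:energy} contains the two energy estimates. The theorems on \eqref{G} are proved in Section \ref{sec:main} and specialized to KdV in Section \ref{sec:kdv}.

\subsection*{Notation}
All functions are real. The norm of $H^\tau=H^\tau(\R)$ is $\av{v}_\tau=\|(1-\partial_x^2)^{\tau/2}v\|_{L^2}$ and its scalar product is $(\cdot,\cdot)_\tau$; the index is omitted when $\tau=0$. We write $P_\lambda$ for the orthogonal projection onto the frequencies $|\xi|\leq\lambda$. Set
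\[
d=2n+1,\qquad f(u)=\int_0^u a(y)\,dy,\qquad L_\e=\sum_{i=1}^n\e_i\,\partial_x^{2i+1}.
\]
The operator $L_\e$ is skew-symmetric in every $H^\tau$, and \eqref{G} reads $\Res u=0$, where
\[
\Res v=v_t-f(v)_x-L_\e v .
\]
A \emph{solution on $[0,T]$} is a solution in $X_T=C([0,T],H^d)\cap C^1([0,T],L^2)$. As in \cite{MR}, $t_c$ is the supremum of the $T$ for which \eqref{H} has a solution on $[0,T]$.

For $\alpha\in\mathbb{N}_0^n$ and $\beta=(k,\alpha)\in\mathbb{N}_0^{n+1}$ we put $\partial^\beta=\partial_x^k\partial_\e^\alpha$ and define the weights
\[
[\alpha]=\sum_{i=1}^n(2i+1)\alpha_i,\qquad [\beta]=k+[\alpha].
\]
As usual, $|\alpha|=\sum_i\alpha_i$.

\section{Interpolation inequalities}\label{sec:interp}

We shall use the bound $\av{v}_{L^\infty}\leq\av{v}_1$ and the following consequence of H\"older's inequality:
\begin{equation}\label{convex}
\av{v}_{(1-\theta)\tau_0+\theta\tau_1}\leq\av{v}_{\tau_0}^{1-\theta}\av{v}_{\tau_1}^{\theta},\qquad 0\leq\theta\leq1 .
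\end{equation}
For an \emph{integer} $q\geq1$, the first bound and the Leibniz rule show that $H^q$ is an algebra and that $v\mapsto f(v)$ is a smooth map of $H^q$ into itself, with differentials bounded on bounded sets. The same then holds in $C([0,T],H^q)$.

The next two lemmas are standard. The first is an inequality of Landau--Kolmogorov type, which will be applied in the variable $\e$.

\begin{Lem}\label{lem:landau}
Let $B\subset\R^n$ be a closed box with sides $h_1,\dots,h_n$, let $g:B\to L^2$ be smooth, and let $r>|\alpha|$ be an integer. Then, with $C=C(n,r)$,
\[
h^\alpha\sup_B\av{\partial^\alpha g}\leq C\Big(\sup_B\av{g}+\max_{|\alpha'|=r}h^{\alpha'}\sup_B\|\partial^{\alpha'}g\|\Big).
\]
\end{Lem}
\begin{proof}
After rescaling and taking the scalar product with a unit vector, $B$ is the unit cube and $g$ is scalar. Let $A$ be the expression in brackets and $\pi$ the Taylor polynomial of $g$ of degree $r-1$ at a vertex. By Taylor's formula, $g-\pi$ and $\partial^\alpha(g-\pi)$ are bounded by $CA$. Hence $\sup_B|\pi|\leq CA$. All norms on the polynomials of degree less than $r$ are equivalent, so $\sup_B|\partial^\alpha\pi|\leq CA$ as well.
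\end{proof}

\begin{Lem}\label{lem:sum}
Let $0<\sigma<r$. If finitely many $y_j\in H^r$ satisfy $\av{y_j}\leq2^{-j\sigma}\gamma_j$ and $\av{y_j}_r\leq2^{j(r-\sigma)}\gamma_j$, then $\|\sum_j y_j\|_\sigma^2\leq C(\sigma,r)\sum_j\gamma_j^2$.
\end{Lem}
\begin{proof}
Let $\delta=\min(\sigma,r-\sigma)$. For $i\leq j$, \eqref{convex} gives
\[
|(y_i,y_j)_\sigma|\leq\av{y_i}_{\sigma+\delta}\av{y_j}_{\sigma-\delta}\leq2^{-\delta(j-i)}\gamma_i\gamma_j\leq2^{-\delta(j-i)}(\gamma_i^2+\gamma_j^2).
\]
Sum over $i$ and $j$.
\end{proof}

\section{Energy estimates for truncated equations}\label{sec:energy}

For $j\geq0$ we cut off the datum at frequency $2^j$ and the equation at the much higher frequency $4^j$:
\begin{equation}\label{trunc}
\partial_tv_j=P_{4^j}f(v_j)_x+L_\e v_j,\qquad v_j|_{t=0}=\varphi_j:=P_{2^j}\varphi .
\end{equation}
All Sobolev norms are equivalent on the Hilbert space $P_{4^j}L^2$. In this space \eqref{trunc} is thus an ordinary differential equation, whose vector field is smooth in $(v_j,\e)$ and Lipschitz on bounded sets. It conserves $\av{v_j}$, because $\int a(v)vv_x\,dx=0$. Therefore $v_j(t;\e)$ exists for all $(t,\e)$ and is a smooth function of $(t,\e)$ with values in every $H^\tau$.

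In this section the constants $C$ depend only on $a,n,m,M$ and an upper bound for $T$. They never depend on $j$ or $\e$.

\begin{Lem}\label{lem:tame}
Suppose that $\av{v_j}_2\leq M$ on $[0,T]$ for some $j$ and $\e$. Then on $[0,T]$, for every integer $m\geq2$,
\begin{align}
\|\partial^\beta v_j\|&\leq C\av{\varphi_j}_m\qquad\text{if }[\beta]\leq m,\label{tame}\\
\av{\Res v_j}&\leq C\,2^{-jm}\av{\varphi_j}_m .\label{residual}
\end{align}
Moreover $\frac{d}{dt}\av{v_j}_2^2\leq C_0$, where $C_0>0$ depends only on $a$ and $M$.
\end{Lem}
\begin{proof}
Write $v=v_j$, $\mu_m=\av{\varphi_j}_m$ and $E_m^2=\sum_{[\beta]\leq m}\|\partial^\beta v\|^2$. Derivatives in $\e$ have weight at least $3$ and vanish at $t=0$, so $E_2\leq M$ and $E_m|_{t=0}\leq\mu_m$. Also $\mu_2\leq M$. We prove $E_m\leq C\mu_m$ by induction on $m\geq2$.

Let $\beta=(k,\alpha)$ have weight at most $m$, and put $w=\partial^\beta v$. By the chain rule,
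\begin{equation}\label{chain}
\partial^\beta f(v)_x=a(v)w_x+F,
\end{equation}
where $F$ is a finite sum of terms $f^{(p)}(v)\,\partial^{\beta_1}v\cdots\partial^{\beta_p}v$ with
\[
p\geq2,\qquad[\beta_1]\geq\dots\geq[\beta_p]\geq1,\qquad\sum_l[\beta_l]\leq m+1 .
\]
Estimate $\partial^{\beta_1}v$ in $L^2$ and the other factors in $L^\infty$. The $L^2$ norm of such a term is then at most $CE_{m_1}\cdots E_{m_p}$, where $m_1=\max([\beta_1],2)$ and $m_l=[\beta_l]+1$ for $l\geq2$. We have
\[
m_l\geq2,\qquad\sum_l(m_l-2)\leq m-2,
\]
since the sum equals $\sum_l[\beta_l]-p-1$ if $[\beta_1]\geq2$ and is zero otherwise. If some $m_l$ equals $m$, as always happens for $m=2$, then the others equal $2$ and the product is at most $CE_m$. If not, the induction hypothesis applies to every factor. With $\theta_l=(m_l-2)/(m-2)$ we have $\sum_l\theta_l\leq1$, so \eqref{convex} and $\mu_2\leq\mu_m$ give
\[
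\prod_lE_{m_l}\leq C\prod_l\mu_2^{1-\theta_l}\mu_m^{\theta_l}\leq C\mu_2^{p-1}\mu_m\leq C\mu_m .
\]
In either case, $\av{F}\leq C(E_m+\mu_m)$.

Now apply $\partial^\beta$ to \eqref{trunc}. Denoting by $e_i$ the unit multi-indices, we find
\[
w_t=P_{4^j}\big(a(v)w_x+F\big)+L_\e w+\sum_{i:\,\alpha_i\geq1}\alpha_i\,\partial_x^{k+2i+1}\partial_\e^{\alpha-e_i}v .
\]
Every derivative in the last sum has the same weight as $\beta$, so its norm is at most $E_m$. Take the scalar product with $w=P_{4^j}w$. Since $(L_\e w,w)=0$ and $(a(v)w_x,w)=-\frac12\int a'(v)v_xw^2\,dx$, we obtain
\[
\frac{d}{dt}\av{w}^2\leq CE_m(E_m+\mu_m).
\]
Summation over $\beta$ and Gronwall's inequality complete the induction and prove \eqref{tame}. For $m=2$ the right-hand side is bounded in terms of $a$ and $M$ alone, which gives the last assertion.

Finally, \eqref{chain} with $\beta=(m,0)$ yields $\|\partial_x^{m+1}f(v)\|\leq C\mu_{m+1}\leq C2^j\mu_m$. As $\Res v=(P_{4^j}-1)f(v)_x$ contains only frequencies above $4^j$, its norm is at most $C4^{-jm}2^j\mu_m$. This implies \eqref{residual}.
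\end{proof}

\begin{Lem}\label{lem:stab}
If $v,\tilde v\in X_T$ and $\av{v}_2,\av{\tilde v}_2\leq M$ on $[0,T]$, then
\[
\sup_{[0,T]}\av{v-\tilde v}\leq C\Big(\av{(v-\tilde v)|_{t=0}}+\sup_{[0,T]}\av{\Res v-\Res\tilde v}\Big).
\]
In particular, \eqref{G} has at most one solution on $[0,T]$.
\end{Lem}
\begin{proof}
Put $z=v-\tilde v$ and $b=\int_0^1a(\tilde v+\theta z)\,d\theta$. Then $|b_x|\leq C$ and $z_t=(bz)_x+L_\e z+\Res v-\Res\tilde v$. Hence
\[
\frac{d}{dt}\av{z}^2=\int b_xz^2\,dx+2(\Res v-\Res\tilde v,z),
\]
and Gronwall's inequality applies.
\end{proof}

\section{Regularity in $\e$ for generalized KdV equations}\label{sec:main}

The following lemma is the heart of the proof. It reduces existence, continuity and differentiability to a single bound in $H^2$. From here on, constants may also depend on $s$ and $\varphi$.

\begin{Lem}\label{lem:conv}
Let $Q$ be an open cube in $\R^n$, or $\R^n$ itself. Suppose that $\av{v_j}_2\leq M$ on $[0,T]\times Q$ for all large $j$. Then, whenever $[\alpha]<s$, the sequence $\partial_\e^\alpha v_j$ converges in $H^{s-[\alpha]}$, uniformly on $[0,T]\times Q$. For $\e\in Q$, the limit $u$ of $v_j$ is a solution of \eqref{G} on $[0,T]$.
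\end{Lem}
\begin{proof}
Fix an integer $r>s$ and set $\gamma_j=2^{j(s-r)}\av{\varphi_{j+1}}_r$. Summing a geometric series, we get
\[
\sum_{j\geq0}\gamma_j^2=\int(1+\xi^2)^r|\hat\varphi(\xi)|^2\sum_{j\geq0,\;2^{j+1}\geq|\xi|}4^{-j(r-s)}\,d\xi\leq C\av{\varphi}_s^2 .
\]
The cutoff also gives $\av{\varphi_{j+1}-\varphi_j}\leq2^{-js}\gamma_j$, and $\av{\varphi_j}_m\leq\av{\varphi_{j+1}}_m\leq C2^{j(m-s)}\gamma_j$ for $m\geq r$.

Let $z_j=v_{j+1}-v_j$, with $j$ large. On $[0,T]\times Q$ we have
\begin{align}
\av{z_j}&\leq C\,2^{-js}\gamma_j,\label{low}\\
\|\partial^\beta z_j\|&\leq C\,2^{j(m-s)}\gamma_j\qquad\text{if }m\geq r\text{ and }[\beta]\leq m .\label{high}
\end{align}
Indeed, \eqref{low} follows from Lemma \ref{lem:stab} and from \eqref{residual} with $m=r$, while \eqref{high} follows from \eqref{tame} applied to $v_j$ and $v_{j+1}$ separately.

We now interpolate in $\e$. For large $j$, each point of $Q$ lies in a closed box contained in $Q$ with sides $h_i=2^{-j(2i+1)}$, for which $h^\alpha=2^{-j[\alpha]}$. If $|\alpha'|=r$, then \eqref{high} with $m=[\alpha']$ gives $h^{\alpha'}\|\partial_\e^{\alpha'}z_j\|\leq C2^{-js}\gamma_j$, the same bound as in \eqref{low}. Put $\sigma=s-[\alpha]\in(0,r)$. Since $|\alpha|<r$, Lemma \ref{lem:landau} yields the first of the estimates
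\[
\av{\partial_\e^\alpha z_j}\leq C\,2^{-j\sigma}\gamma_j,\qquad\av{\partial_\e^\alpha z_j}_r\leq C\,2^{j(r-\sigma)}\gamma_j .
\]
The second is \eqref{high} with $m=r+[\alpha]$. By Lemma \ref{lem:sum}, for large $J<J'$,
\[
\av{\partial_\e^\alpha v_{J'}-\partial_\e^\alpha v_J}_\sigma^2\leq C\sum_{j\geq J}\gamma_j^2\qquad\text{on }[0,T]\times Q,
\]
which proves uniform convergence.

In particular $v_j\to u$ in $C([0,T],H^s)$, and $u|_{t=0}=\varphi$. By \eqref{residual} with $m=2$, $\Res v_j\to0$ in $C([0,T],L^2)$. Hence $\partial_tv_j\to f(u)_x+L_\e u$ in that space, and $u$ solves \eqref{G}.
\end{proof}

It remains to check the $H^2$ bound. We do so first for short times and all $\e$, and then near any value of $\e$ for which a solution exists.

\begin{Thm}\label{thm:local}
There is $T>0$, depending only on $a$ and $\av{\varphi}_2$, such that for every $\e\in\R^n$ problem \eqref{G} has a unique solution $u(\e)\in C([0,T],H^s)$. If $\av{\varphi}_s<R$, then $\av{u(\e)}_s<R$ on a possibly shorter time interval, again independent of $\e$.
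\end{Thm}
\begin{proof}
Take $M=\av{\varphi}_2+1$ and $T=1/C_0$, with $C_0$ as in Lemma \ref{lem:tame}. As long as $\av{v_j}_2\leq M$ we have $\av{v_j}_2^2\leq\av{\varphi}_2^2+C_0t$, which is less than $M^2$ for $t<T$. By continuity, $\av{v_j}_2\leq M$ on $[0,T]\times\R^n$, and Lemma \ref{lem:conv} applies with $Q=\R^n$.

For the last claim, let $2\delta=R-\av{\varphi}_s$ and fix $j$ with $\av{u-v_j}_s<\delta$ on $[0,T]\times\R^n$. The derivative $\frac{d}{dt}\av{v_j}_s^2=2(P_{4^j}f(v_j)_x,v_j)_s$ is bounded uniformly in $(t,\e)$, because $v_j$ stays in a fixed ball of $P_{4^j}L^2$. So $\av{v_j}_s\leq\av{\varphi}_s+\delta$ for a time independent of $\e$.
\end{proof}

\begin{Thm}\label{thm:main}
Fix $T>0$, and let $U$ be the set of $\e\in\R^n$ for which \eqref{G} has a solution $u(\e)$ on $[0,T]$. Then $U$ is open. For every integer $0\leq K<s$, the map
\[
u:U\to C([0,T],H^{s-K})
\]
is continuous and has continuous partial derivatives $\partial_\e^\alpha u$ for all $[\alpha]\leq K$. If $s-K\geq d$, the same is true of
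\[
u:U\to C^1([0,T],H^{s-K-d}),
\]
and these derivatives satisfy the equations obtained by applying $\partial_\e^\alpha$ to \eqref{G}.
\end{Thm}
\begin{proof}
Let $\e^*\in U$, $u^*=u(\e^*)$ and $M=1+\sup_{[0,T]}\av{u^*}_2$. Given $j$ and $\e$, let $[0,T']$ be the largest subinterval of $[0,T]$ starting at $0$ on which $\av{v_j}_2\leq M$. On $[0,T']$, Lemma \ref{lem:tame} gives $\av{v_j}_3\leq C\av{\varphi}_3$ and $\av{\Res v_j}\leq C2^{-j}$. Furthermore,
\[
\av{\varphi_j-\varphi}\leq C2^{-j},\qquad\av{\Res u^*}=\av{L_{\e^*-\e}u^*}\leq C|\e-\e^*| .
\]
By \eqref{convex} and Lemma \ref{lem:stab}, on $[0,T']$,
\[
\av{v_j-u^*}_2\leq\av{v_j-u^*}^{1/3}\av{v_j-u^*}_3^{2/3}\leq C\big(2^{-j}+|\e-\e^*|\big)^{1/3},
\]
where $C$ depends on $u^*$ but not on $j$, $\e$ or $T'$. The right-hand side is at most $\frac12$ if $j$ is large and $\e$ lies in a small cube $Q$ centred at $\e^*$. In that case $\av{v_j}_2\leq M-\frac12$ at time $T'$, which forces $T'=T$.

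Lemma \ref{lem:conv} and uniqueness now show that $Q\subset U$ and that $u=\lim v_j$ on $Q$. The maps $v_j:Q\to C([0,T],H^{s-K})$ are smooth, and their derivatives of weight at most $K$ converge uniformly. Hence the limit has these derivatives, and they are continuous.

Finally, let $s-K\geq d$ and $q=\lfloor s\rfloor-K$. By the chain rule, $f(u)$ has continuous derivatives of weight at most $K$ in $C([0,T],H^q)$. Since $q-1\geq s-K-d$, the right-hand side of $u_t=f(u)_x+L_\e u$ has continuous derivatives of weight at most $K$ in $C([0,T],H^{s-K-d})$. Integration in $t$ gives the remaining assertions.
\end{proof}

If $T<t_c$, then $0\in U$. Taking $K=0$, we obtain the semiclassical limit for every equation of the class.

\begin{Cor}
Let $0<T<t_c$. For all sufficiently small $\e$, problem \eqref{G} has a solution on $[0,T]$. As $\e\to0$, it converges in $C([0,T],H^s)$ to the solution of \eqref{H}.
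\end{Cor}

\section{The expansion in $\e$ for the KdV equation}\label{sec:kdv}

We now turn to
\begin{equation}\label{kdv}
u_t=uu_x+\e u_{xxx},\qquad u|_{t=0}=\varphi\in H^s,\quad s\geq3 .
\end{equation}
Recall the classical theorem of Bona and Smith \cite{BS}: for every datum in $H^3$, the equation $V_t+VV_x+V_{xxx}=0$ has a solution in $C([0,\infty),H^3)$. The substitution $u(x,t)=\e V(-x\operatorname{sgn}\e,|\e|t)$ shows that \eqref{kdv} has a solution on every interval $[0,T]$ when $\e\neq0$.

\begin{Thm}\label{thm:kdv}
Let $0<T<t_c$, let $u(\e)$ be the solution of \eqref{kdv}, and let $N=\lfloor s/3-1\rfloor$. For $k=0,\dots,N$, the derivative $u^{(k)}=d^ku/d\e^k$ exists and is continuous as a map
\[
u^{(k)}:\R\to C([0,T],H^{s-3k})\cap C^1([0,T],H^{s-3(k+1)}).
\]
For $1\leq k\leq N$ it vanishes at $t=0$ and satisfies
\begin{equation}\label{uk}
u^{(k)}_t=\big(u\,\partial_x+u_x+\e\,\partial_x^3\big)u^{(k)}+\sum_{l=1}^{k-1}\binom{k}{l}u^{(l)}u^{(k-l)}_x+k\,u^{(k-1)}_{xxx}.
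\end{equation}
Moreover, $u:\R\to C([0,T],H^{s-3k})$ is of class $C^k$ whenever $3k<s$.
\end{Thm}
\begin{proof}
The set $U$ of Theorem \ref{thm:main} contains $0$ because $T<t_c$, and it contains every $\e\neq0$ by the result just recalled. Apply Theorem \ref{thm:main} with $d=3$ and $K=3k$, noting that $k\leq N$ means $s-K\geq3$. The Leibniz rule gives \eqref{uk}, and $u^{(k)}|_{t=0}=0$ since $\varphi$ does not depend on $\e$.
\end{proof}

Taylor's formula now gives the semiclassical expansion.

\begin{Cor}
Let $0<T<t_c$, and let $k\geq0$ be an integer with $3k<s$. As $\e\to0$,
\[
u(\e)=\sum_{l=0}^k\frac{u^{(l)}(0)}{l!}\,\e^l+o(\e^k)\qquad\text{in }C([0,T],H^{s-3k}),
\]
where $u^{(0)}(0)$ solves the Hopf equation with datum $\varphi$. If $\varphi\in H^\infty=\bigcap_\tau H^\tau$, then $u:\R\to C([0,T],H^\infty)$ is smooth. In that case the expansion holds to all orders in every Sobolev norm, and $u^{(l)}(0)$ solves the $l$-th equation \eqref{uk} at $\e=0$ for every $l\geq1$.
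\end{Cor}

\end{document}
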